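\documentclass[12pt,a4paper]{amsart}

\usepackage[margin=2.3cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}

\DeclareMathOperator{\sign}{sign}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\Pn}{{\mathcal P}_n}
\newcommand{\xx}{\mathbf{x}}
\newcommand{\yy}{\mathbf{y}}
\newcommand{\vv}{\mathbf{v}}
\newcommand{\ff}{\mathbf{f}}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}

\begin{document}

\title[Optimal interpolation with Hermite weight]
{A short proof of the conjectures of \\ Bernstein and Erd\H os for interpolation \\ with Hermite weight}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Nagy, R\'ev\'esz and Szokol recently characterized the optimal nodes of Lagrange
interpolation on the real line with the weight $e^{-t^2}$. They proved the Bernstein
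and Erd\H os Conjectures in this setting, together with a restricted intertwining
theorem. The obstacle to the classical method is that the maxima of the Lebesgue
function on the two unbounded intervals are constant on open sets of node systems.

We give a short, self-contained proof of these results. The interval maxima are
replaced by signed square roots, which are smooth and nowhere degenerate. An explicit
sum of squares formula for a Wronskian takes the place of all interlacing theorems,
and shows that the derivatives of the new quantities obey a discrete maximum
principle. The theorems of Hadamard and Rolle then complete the proof.
\end{abstract}

\maketitle

\section{Introduction}

Our purpose is to simplify the proof of the Bernstein and Erd\H os Conjectures for
Lagrange interpolation with the Hermite weight $w(t):=e^{-t^2}$, and of the
intertwining theorem that accompanies them. These results are due to Nagy, R\'ev\'esz
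and Szokol \cite{NRS}. Throughout, $n\ge1$ is fixed, $\Pn$ is the space of real
polynomials of degree at most $n$, and the node systems range over the open convex set
\[
S:=\{\xx=(x_0,\ldots,x_n)\in\RR^{n+1}:\ x_0<x_1<\dots<x_n\}.
\]

For unweighted interpolation on a compact interval, the conjectures of Bernstein
\cite{Bernstein} and Erd\H os \cite{Erdos} were proved in 1978 by Kilgore
\cite{Kilgore} and by de Boor and Pinkus \cite{BP}. Their proofs rest on the
nonsingularity of certain Jacobian matrices, and Shi \cite{Shi} later showed in a
general framework how the conclusions follow from nonsingularity and properness.
Kilgore \cite{K-AMH} stated analogous theorems for the exponential and Hermite
weights, but Szokol \cite{Sz} found that the required nonsingularity fails there. The
exponential case was then settled by R\'ev\'esz and Szokol \cite{RS}, and the Hermite
case in \cite{NRS}.

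To describe the results, put
\[
\omega(t):=\prod_{k=0}^n(t-x_k),\qquad \omega_k(t):=\frac{\omega(t)}{t-x_k},\qquad
h_k(t):=\frac{w(t)\,\omega_k(t)}{w(x_k)\,\omega_k(x_k)} .
\]
The weighted norm of the interpolation operator is the maximum over $\RR$ of the
Lebesgue function $L:=\sum_{k=0}^n|h_k|$. Let
\[
I_0:=(-\infty,x_0],\qquad I_i:=[x_{i-1},x_i]\quad(1\le i\le n),\qquad
I_{n+1}:=[x_n,\infty),
\]
and let $m_i(\xx):=\max_{I_i}L$. As $L=1$ at the nodes, all $m_i\ge1$. In the notation
of \cite{NRS},
\[
X_-:=\{\xx\in S: m_0(\xx)=1\},\qquad X_+:=\{\xx\in S: m_{n+1}(\xx)=1\},
\]
their union is $X^c$, and $X:=S\setminus X^c$ is the \emph{regular set}.

Bernstein's assertion is that $\max_i m_i$ is minimized by a unique node system,
characterized by the \emph{equioscillation} $m_0=\dots=m_{n+1}$. Erd\H os's assertion
is that every other system has interval maxima strictly on both sides of the optimal
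value. Both are proved in Theorem~\ref{th:minimax}. The \emph{intertwining} property
says that the maxima of one system never majorize those of another. It fails in $X^c$,
but only there; this is Theorem~\ref{th:major}. Together, these two theorems contain
Theorems~3 and~5 and Corollaries~8 and~10 of \cite{NRS}. We also recover the
homeomorphism theorem \cite[Theorem~4]{NRS} as Corollary~\ref{c:gamma1}, although our
proof has no need of it.

The argument of \cite{NRS}, which takes many of its steps from \cite{RS}, has a local
and a global part. The local part orders the zeros of the weighted polynomials $P_i$
that make up $L$, and passes to the zeros of $P_i'$ by Markov-type theorems of Milev
and Naidenov. The global part deals with the vanishing of $\nabla m_0$ on $X_-$ and of
$\nabla m_{n+1}$ on $X_+$. It requires a description of the boundary of $X$, sign
estimates for partial derivatives on $X^c$, the connectedness of $X$ and of
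$S\setminus X_-$, and separate perturbation arguments for the minimax and majorization
theorems.

Three observations let us omit all of this. First, the Wronskian of $P_i$ and $P_j$
is, up to sign, an explicit sum of squares (Lemma~\ref{l:wronski}). This gives at once
the only signs that are needed. Second, $m_i=1+\max(f_i,0)^2$ for smooth functions
$f_i$ that do not degenerate anywhere (Lemma~\ref{l:derivative}), so we can work on
the whole convex set $S$. Third, every nonzero infinitesimal motion of the nodes
increases one $f_i$ and decreases another (Proposition~\ref{p:max}), and Rolle's
theorem extends this to finite motions. The outcome is that the $f_i$ intertwine
without exception (Theorem~\ref{th:homeo}), and the statements about the $m_i$ follow
by taking positive parts.

The framework remains the classical one, and we borrow the following from it. The
formula \eqref{eq:KC} for the variation of $P_i$ goes back to Kilgore and Cheney
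\cite{KC}, and its weighted form is proved in \cite{RS}. The quotients $q_i$ in
\eqref{eq:q} come from a reduction attributed to Braess, see \cite{BP,NRS}.
Proposition~\ref{p:max} is a dual version of the linear independence argument of
\cite{BP} and \cite{Kilgore1985}. Applying Hadamard's theorem to a difference map is
the idea of de Boor and Pinkus, and Lemma~\ref{l:compact} is a form of the properness
estimate in \cite{BP,RS,NRS}. Critical points of $P_i$ lying outside $I_i$ already
occur in \cite{K-AMH}; they are treated by log-concavity in \cite{RS,NRS}, and we do
the same. Finally, the link between interlacing and the sign of a Wronskian is
classical, and the signed square root is the device of the one-dimensional Morse
lemma. None of the cited results on interpolation is assumed below. Apart from
calculus, the main proof uses only Hadamard's theorem, stated in
Section~\ref{sec:homeo}.

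\section{Critical points of the $P_i$}

Indices $i,j$ run over $0,\ldots,n+1$, and indices $k,l$ of nodes over $0,\ldots,n$.
A prime denotes differentiation in $t$, and the dependence on $\xx$ is mostly
suppressed. Put
\[
a_k:=\frac1{w(x_k)\,|\omega_k(x_k)|}>0,\qquad \sigma_i:=(-1)^{n+1-i},\qquad
s_{ik}:=\begin{cases}+1&\text{if } k<i,\\-1&\text{if } k\ge i.\end{cases}
\]
Inside $I_i$ the signs of $\omega(t)$ and $t-x_k$ are $\sigma_i$ and $s_{ik}$. Hence
the positive function $L=w\sum_k a_k|\omega_k|$ agrees on $I_i$ with
\begin{equation}\label{eq:P}
P_i:=\sigma_i\, w\sum_{k=0}^n s_{ik}a_k\omega_k\in w\Pn .
\end{equation}
The values $P_i(x_k)=(-1)^{k+1-i}s_{ik}$ do not depend on $\xx$. They equal $1$ at the
finite endpoints of $I_i$, and have opposite signs at the two ends of every other
bounded interval $I_j$. Let $J_i$ be the component of the open set $\{t:P_i(t)>0\}$
that contains $I_i$.

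\begin{lemma}\label{l:critical}
There is a point $z_i\in J_i$ such that $P_i'>0$ on $J_i\cap(-\infty,z_i)$ and
$P_i'<0$ on $J_i\cap(z_i,\infty)$. It satisfies $P_i''(z_i)<0$, and it is a real
analytic function of $\xx\in S$. Moreover,
\begin{equation}\label{eq:location}
z_0<x_1,\qquad x_{i-1}<z_i<x_i\quad(1\le i\le n),\qquad z_{n+1}>x_{n-1}.
\end{equation}
\end{lemma}

\begin{proof}
The polynomial $P_i/w\in\Pn$ has at least $n-1$ sign changes, so all its zeros $y$ are
real. Listing them with multiplicity, we have on $J_i$
\begin{equation}\label{eq:log}
(\log P_i)'(t)=-2t+\sum_y\frac1{t-y},\qquad
(\log P_i)''(t)=-2-\sum_y\frac1{(t-y)^2}<0 .
\end{equation}
Since $P_i$ tends to $0$ at both ends of $J_i$, finite or not, it has exactly one
critical point $z_i$ in $J_i$, and this is a nondegenerate maximum. By the implicit
function theorem, the critical point moves analytically with $\xx$. It stays in $J_i$,
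because positivity of $P_i$ on the segment joining it to a finite endpoint of $I_i$
persists under small changes of $\xx$. Finally, \eqref{eq:location} follows from
$P_0(x_1)=P_{n+1}(x_{n-1})=-1$, and from Rolle's theorem when $1\le i\le n$.
\end{proof}

Note that $z_0$ and $z_{n+1}$ need not belong to $I_0$ and $I_{n+1}$.\footnote{Our
$z_i$ is the point called $w_i$ in \cite[Section~4]{NRS}.} For $k\ne l$ write
$\omega_{kl}(t):=\omega(t)/((t-x_k)(t-x_l))$.

\begin{lemma}[Wronskian formula]\label{l:wronski}
Let $i<j$ and $B:=\{i,\ldots,j-1\}$. Then
\begin{equation}\label{eq:wronski}
P_i'P_j-P_iP_j'=2(-1)^{i+j}\,w^2\sum_{k\in B}\ \sum_{l\notin B}
a_ka_l\,|x_k-x_l|\,\omega_{kl}^2 .
\end{equation}
The double sum is strictly positive on $\RR$, except when $(i,j)=(0,n+1)$ and it is
empty.
\end{lemma}

\begin{proof}
From $\omega_k=(t-x_l)\omega_{kl}$ and $\omega_l=(t-x_k)\omega_{kl}$ we get
$\omega_k'\omega_l-\omega_k\omega_l'=(x_l-x_k)\omega_{kl}^2$. The terms containing
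$w'$ cancel in the Wronskian, so \eqref{eq:P} gives
\[
P_i'P_j-P_iP_j'=(-1)^{i+j}w^2\sum_{k<l}(s_{ik}s_{jl}-s_{il}s_{jk})\,
a_ka_l\,(x_l-x_k)\,\omega_{kl}^2 .
\]
The factor $s_{ik}s_{jl}-s_{il}s_{jk}$ is $0$ if both or neither of $k,l$ lie in $B$.
It is $2$ in the remaining cases $k<i\le l<j$ and $i\le k<j\le l$. This proves
\eqref{eq:wronski}. If the sum is not empty, then every index occurs in one of its
pairs $(k,l)$. As $\omega_{kl}$ vanishes only at the nodes other than $x_k$ and $x_l$,
the terms have no common zero.
\end{proof}

Since $w'/w=-2t$, the function $P_i'/w$ is a polynomial of degree at most $n+1$. It
vanishes at $z_i$, and so
\begin{equation}\label{eq:q}
q_i(t):=\frac{P_i'(t)}{w(t)\,(t-z_i)}
\end{equation}
belongs to $\Pn$. Its coefficients depend continuously on $\xx$.

\begin{corollary}\label{c:signs}
We have $z_0<z_1<\dots<z_{n+1}$. Further, $(-1)^{i+j}q_i(z_j)\ge0$ for $i\ne j$, with
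strict inequality if $|i-j|=1$.
\end{corollary}

\begin{proof}
At $t=z_j$ the Wronskian $P_i'P_j-P_iP_j'$ equals $P_i'(z_j)P_j(z_j)$, where
$P_j(z_j)>0$. By Lemma~\ref{l:wronski} and antisymmetry,
\begin{equation}\label{eq:signs}
\sign P_i'(z_j)=(-1)^{i+j}\sign(j-i),
\end{equation}
except that $P_i'(z_j)=0$ when $\{i,j\}=\{0,n+1\}$. In particular $P_1'(z_0)>0$. But
$P_1'\le0$ on $[z_1,x_1]$ and $z_0<x_1$, whence $z_0<z_1$. In the same way,
$P_n'(z_{n+1})<0$ and $z_{n+1}>x_{n-1}$ give $z_{n+1}>z_n$. With \eqref{eq:location},
this orders all the $z_i$. Now divide \eqref{eq:signs} by the sign of $z_j-z_i$.
\end{proof}

\section{Signed heights and their derivatives}

\begin{definition}
Put $\xi_0:=x_0$ and $d_0:=\xi_0-z_0$, and for $i\ge1$ put $\xi_i:=x_{i-1}$ and
$d_i:=z_i-\xi_i$. The $i$th \emph{signed height} of $\xx$ is
\[
f_i(\xx):=\sign(d_i)\,\sqrt{P_i(z_i)-1}.
\]
We write $\ff:=(f_0,\ldots,f_{n+1})\colon S\to\RR^{n+2}$.
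\end{definition}

This makes sense because $P_i(z_i)\ge P_i(\xi_i)=1$, with equality only if $d_i=0$.
If $d_i>0$, then $z_i\in I_i$ and $m_i=P_i(z_i)$. If $d_i\le0$, which is possible only
for $i=0$ or $n+1$, then the maximum of $P_i$ on $I_i$ is attained at $\xi_i$, and
$m_i=1$. Thus, with $f_i^+:=\max(f_i,0)$,
\begin{equation}\label{eq:mf}
m_i=1+(f_i^+)^2,\qquad f_1,\ldots,f_n>0\ \text{ on } S,\qquad
X=\{\xx\in S:\ \text{all } f_i(\xx)>0\}.
\end{equation}
We also record that
\begin{equation}\label{eq:oneside}
x_n\le0\ \Longrightarrow\ d_{n+1}>0,\qquad\qquad x_0\ge0\ \Longrightarrow\ d_0>0 .
\end{equation}
Indeed, all $n$ zeros of $P_{n+1}$ lie in $(x_0,x_n)$, so \eqref{eq:log} shows that
$P_{n+1}'(x_n)>0$ if $x_n\le0$. The second implication is symmetric.

\begin{lemma}\label{l:derivative}
Each $f_i$ is smooth on $S$, and there is $c_i=c_i(\xx)>0$ such that
\begin{equation}\label{eq:df}
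\frac{\partial f_i}{\partial x_k}=\sigma_i\,c_i\,\frac{q_i(x_k)}{\omega_k(x_k)}
\qquad(k=0,\ldots,n).
\end{equation}
\end{lemma}

\begin{proof}
Taylor's formula at the critical point $z_i$ gives
\[
P_i(z_i)-1=d_i^2K_i,\qquad
K_i:=-\int_0^1(1-\tau)\,P_i''\bigl(z_i+\tau(\xi_i-z_i)\bigr)\,d\tau .
\]
The function $K_i$ is smooth in $\xx$. It is positive where $d_i\ne0$, since then
$P_i(z_i)>1$, and also where $d_i=0$, since then $K_i=-P_i''(z_i)/2$. Therefore
$f_i=d_i\sqrt{K_i}$ is smooth.

Differentiating the constants $P_i(x_l)$ with respect to $x_k$, we see that
$\partial P_i/\partial x_k\in w\Pn$ takes the value $-P_i'(x_k)$ at $x_k$ and vanishes
at the other nodes. Hence
\begin{equation}\label{eq:KC}
\frac{\partial P_i}{\partial x_k}(t)=-P_i'(x_k)\,h_k(t).
\end{equation}
Now differentiate $f_i^2=P_i(z_i)-1$. Using $P_i'(z_i)=0$ and \eqref{eq:q}, we obtain
\[
2d_i\sqrt{K_i}\,\frac{\partial f_i}{\partial x_k}=-P_i'(x_k)\,h_k(z_i)
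=w(z_i)\,\omega(z_i)\,\frac{q_i(x_k)}{\omega_k(x_k)} .
\]
By \eqref{eq:location}, $\omega(z_i)=\sigma_id_i\rho_i$, where
$\rho_i:=\prod_{x_l\ne\xi_i}|z_i-x_l|>0$. Cancelling $d_i$ gives \eqref{eq:df}, with
$c_i:=w(z_i)\rho_i/(2\sqrt{K_i})$, wherever $d_i\ne0$. The function $d_i$ is real
analytic on the connected set $S$, and is not identically zero by \eqref{eq:location}
and \eqref{eq:oneside}. So $\{d_i\ne0\}$ is dense, and \eqref{eq:df} holds everywhere
by continuity.
\end{proof}

\section{A discrete maximum principle}

\begin{proposition}\label{p:max}
For every $\xx\in S$ and every nonzero $\vv=(v_0,\ldots,v_n)\in\RR^{n+1}$, the vector
$D\ff(\xx)\vv$ has both a positive and a negative coordinate.
\end{proposition}

\begin{proof}
Define a linear functional on $\Pn$ by
$\Lambda(q):=\sum_k v_k\,q(x_k)/\omega_k(x_k)$. It is nonzero, since
$\Lambda(\omega_k)=v_k$. By Lemma~\ref{l:derivative}, the $i$th coordinate of
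$D\ff(\xx)\vv$ is $c_i\sigma_i\Lambda(q_i)$.

Let $\Omega_j:=\prod_{i\ne j}(z_j-z_i)$. By Corollary~\ref{c:signs}, this number has
the sign $\sigma_j$. A polynomial $q\in\Pn$ is determined by its values at the $n+2$
points $z_j$, so there are real numbers $u_0,\ldots,u_{n+1}$ with
\[
\Lambda(q)=\sum_{j=0}^{n+1}u_j\,\frac{q(z_j)}{\Omega_j}\qquad(q\in\Pn).
\]
Also $\sum_j q(z_j)/\Omega_j=0$ for $q\in\Pn$, because this sum is the coefficient of
$t^{n+1}$ in the Lagrange formula for $q$ at the points $z_j$. It follows that the
$u_j$ are not all equal, and that
\[
\sigma_i\Lambda(q_i)=\sum_{j\ne i}g_{ij}\,(u_j-u_i),\qquad
g_{ij}:=\frac{\sigma_i\,q_i(z_j)}{\Omega_j}=\frac{(-1)^{i+j}q_i(z_j)}{|\Omega_j|}.
\]
Corollary~\ref{c:signs} says that $g_{ij}\ge0$, and $g_{ij}>0$ if $|i-j|=1$. As the
sequence $(u_j)$ is not constant, it attains its maximum at some index $i$ that has a
neighbour with a smaller value. For this $i$ the sum is negative. Replacing $\vv$ by
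$-\vv$ yields a positive coordinate.
\end{proof}

\section{Properness and the homeomorphism theorem}\label{sec:homeo}

\begin{lemma}\label{l:compact}
For every $C\ge1$, the node systems with $\max_i m_i\le C\min_i m_i$ lie in a compact
subset of $S$.
\end{lemma}

\begin{proof}
Let $\xx$ be such a system, and put $A:=\sum_ka_k$ and $\delta:=1/(2n+4)$. Some
$t^*\in[0,1]$ has distance at least $\delta$ from all nodes, so
$\max_im_i\ge L(t^*)\ge A\delta^n/e$. Thus every $m_i\ge A\eta$, where
$\eta:=\delta^n/(eC)$. Since $L\le A\,w\max_k|\omega_k|$, each $I_i$ contains a point
$t_i$ with
\[
w(t_i)\max_k|\omega_k(t_i)|\ge\eta .
\]
One of $t_0$ and $t_{n+1}$, call it $t$, satisfies $|t|\ge\max_k|x_k|$. Then
$\eta\le(2|t|)^ne^{-t^2}$, and so $\max_k|x_k|\le|t|\le R$ for some $R=R(n,C)$. For
$1\le i\le n$, every $\omega_k$ contains one of the factors $t-x_{i-1}$ and $t-x_i$,
whence $\eta\le(x_i-x_{i-1})(2R)^{n-1}$. The nodes are therefore uniformly bounded and
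uniformly separated.
\end{proof}

We use Hadamard's theorem in the following form, see \cite{Gordon}. \emph{Let
$U\subset\RR^N$ be a nonempty connected open set, and let $G\colon U\to\RR^N$ be a
$C^1$ map whose derivative is everywhere nonsingular. If $G$ is proper, that is,
preimages of compact sets are compact, then $G$ is a $C^1$ diffeomorphism onto
$\RR^N$.}

\begin{theorem}\label{th:homeo}
The map $G:=(f_1-f_0,\ldots,f_{n+1}-f_n)$ is a diffeomorphism of $S$ onto
$\RR^{n+1}$. For any distinct $\xx,\yy\in S$, the vector $\ff(\yy)-\ff(\xx)$ has both
a positive and a negative coordinate.
\end{theorem}

\begin{proof}
If $DG(\xx)\vv=\mathbf 0$, then all coordinates of $D\ff(\xx)\vv$ are equal, so
$\vv=\mathbf 0$ by Proposition~\ref{p:max}. On the preimage of a compact set we have
$|f_i-f_j|\le C$ for some $C$ and all $i,j$. By \eqref{eq:mf}, there
\[
m_j\le1+(f_i^++C)^2\le2(1+C^2)\,m_i .
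\]
Lemma~\ref{l:compact} shows that this preimage, which is closed in $S$, is compact.
Hadamard's theorem now gives the first assertion.

For the second, join $\xx$ to $\yy$ by the curve
\[
\gamma(\tau):=G^{-1}\bigl((1-\tau)G(\xx)+\tau G(\yy)\bigr),\qquad0\le\tau\le1 .
\]
Its velocity $\dot\gamma$ never vanishes, because $G(\xx)\ne G(\yy)$. Since $G$
determines $\ff$ up to a multiple of $\mathbf 1:=(1,\ldots,1)$, we have
\[
\ff(\gamma(\tau))=(1-\tau)\ff(\xx)+\tau\ff(\yy)+\varphi(\tau)\mathbf 1
\]
with a real $C^1$ function $\varphi$ satisfying $\varphi(0)=\varphi(1)=0$. By Rolle's
theorem, $\dot\varphi(\tau)=0$ for some $\tau$. At this point
\[
\ff(\yy)-\ff(\xx)=D\ff(\gamma(\tau))\,\dot\gamma(\tau),
\]
and Proposition~\ref{p:max} applies.
\end{proof}

\section{The conjectures of Bernstein and Erd\H os}

\begin{theorem}[Equioscillation and sandwich property]\label{th:minimax}
There is exactly one node system $\xx^*\in S$ with
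$m_0(\xx^*)=\dots=m_{n+1}(\xx^*)$, and it belongs to $X$. If $m^*$ is the common
value, then
\[
\min_{0\le i\le n+1}m_i(\xx)<m^*<\max_{0\le i\le n+1}m_i(\xx)
\qquad\text{for all }\xx\in S,\ \xx\ne\xx^* .
\]
In particular, the norm of the weighted interpolation operator attains its minimum on
$S$, and does so only at $\xx^*$.
\end{theorem}

\begin{proof}
By \eqref{eq:mf}, equioscillation means that all $f_i^+$ are equal. Since $f_1>0$,
this happens exactly when all $f_i$ are equal, that is, when $G=\mathbf 0$. So
$\xx^*:=G^{-1}(\mathbf 0)$ is the only equioscillating system. Its signed heights have
a common value $f^*>0$, whence $\xx^*\in X$. For $\xx\ne\xx^*$,
Theorem~\ref{th:homeo} provides $i,j$ with $f_i(\xx)<f^*<f_j(\xx)$. As $f^*>0$, this
gives $m_i(\xx)<m^*<m_j(\xx)$.
\end{proof}

\section{Majorization of the interval maxima}

\begin{theorem}[Intertwining and its exceptions]\label{th:major}
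Let $\xx,\yy\in S$ satisfy $m_i(\xx)\le m_i(\yy)$ for all $i=0,\ldots,n+1$. Then
$\xx=\yy$, or both systems lie in $X^c$.

The second alternative occurs. There are $\xx,\yy$ with $m_i(\xx)<m_i(\yy)$ for
$0\le i\le n$ and $m_{n+1}(\xx)=m_{n+1}(\yy)=1$. There are also $\xx,\yy$ with
$m_i(\xx)<m_i(\yy)$ for $1\le i\le n+1$ and $m_0(\xx)=m_0(\yy)=1$.
\end{theorem}

\begin{proof}
If $\yy\in X^c$, then $1\le m_i(\xx)\le m_i(\yy)=1$ for $i=0$ or $i=n+1$, and so
$\xx\in X^c$. If $\yy\in X$, then \eqref{eq:mf} gives
\[
f_i(\xx)\le f_i^+(\xx)\le f_i^+(\yy)=f_i(\yy)\qquad(i=0,\ldots,n+1),
\]
and so $\xx=\yy$ by Theorem~\ref{th:homeo}.

For the examples, fix $0=x_0<\dots<x_{n-1}$ and let $x_n\to\infty$. Then
\[
h_n'(x_n)=-2x_n+\sum_{k<n}\frac1{x_n-x_k}\to-\infty .
\]
For $k<n$ we have $h_k'(x_n)\to0$, as it is $w(x_n)$ times a rational function of
$x_n$. Hence for large $x_n$ the derivative of $P_{n+1}=h_n+\sum_{k<n}\pm h_k$ is
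negative at $x_n$, which means that $f_{n+1}(\xx)<0$. The other signed heights are
positive by \eqref{eq:mf} and \eqref{eq:oneside}. By Proposition~\ref{p:max}, the
derivative of $(f_0,\ldots,f_n)$ at $\xx$ is injective, hence invertible. Choose $\vv$
whose image is $(1,\ldots,1)$. For small $\varepsilon>0$, the system
$\yy:=\xx+\varepsilon\vv$ has $f_i(\yy)>f_i(\xx)>0$ for $i\le n$ and $f_{n+1}(\yy)<0$.
This is the first example. Reflecting the nodes in the origin reverses the order of
the $m_i$ and gives the second.
\end{proof}

We close by deducing the homeomorphism theorem in the form given in \cite{NRS}. For
$m>1$ let $\mu(m):=m+\log(1-1/m)$. This function is strictly increasing and tends to
$-\infty$ as $m\to1$.

\begin{corollary}\label{c:gamma1}
The map $\Gamma_1:=(m_1-\mu(m_0),\,m_2-m_1,\ldots,m_{n+1}-m_n)$ is a homeomorphism of
$S\setminus X_-$ onto $\RR^{n+1}$.
\end{corollary}

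\begin{proof}
The set $S\setminus X_-=\{f_0>0\}$ is open and nonempty. Suppose that
$\Gamma_1(\xx)=\Gamma_1(\yy)$. Then all of $\mu(m_0),m_1,\ldots,m_{n+1}$ change by the
same amount $c$ from $\xx$ to $\yy$, and we may assume $c\ge0$. If $c>0$, then every
$f_i$ increases, contrary to Theorem~\ref{th:homeo}. If $c=0$, then $f_0,\ldots,f_n$,
being positive, are unchanged, and Theorem~\ref{th:homeo} forces $\xx=\yy$. Thus
$\Gamma_1$ is continuous and injective, hence an open map by Brouwer's theorem on
invariance of domain.

On a set where $\Gamma_1$ is bounded, $\mu(m_0)$ is bounded below, so
$m_0\ge1+\varepsilon$ for some $\varepsilon>0$. Then $m_0-\mu(m_0)$ is bounded, and so
are all differences $m_i-m_j$ and, as $m_j\ge1$, all ratios $m_i/m_j$. By
Lemma~\ref{l:compact}, the set lies in a compact subset of $\{m_0\ge1+\varepsilon\}$.
So $\Gamma_1$ is proper. Its image is therefore closed as well as open, and equals
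$\RR^{n+1}$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Bernstein}
S.~Bernstein, Sur la limitation des valeurs d'un polyn\^ome $P_n(x)$ de degr\'e $n$
sur tout un segment par ses valeurs en $(n+1)$ points du segment,
\emph{Izv. Akad. Nauk SSSR} \textbf{7} (1931), 1025--1050.

\bibitem{BP}
C.~de Boor and A.~Pinkus, Proof of the conjectures of Bernstein and Erd\H os
concerning the optimal nodes for polynomial interpolation,
\emph{J. Approx. Theory} \textbf{24} (1978), 289--303.

\bibitem{Erdos}
P.~Erd\H os, Problems and results on the theory of interpolation. I,
\emph{Acta Math. Acad. Sci. Hungar.} \textbf{9} (1958), 381--388.

\bibitem{Gordon}
W.~B. Gordon, On the diffeomorphisms of Euclidean space,
\emph{Amer. Math. Monthly} \textbf{79} (1972), 755--759.

\bibitem{Kilgore}
T.~A. Kilgore, A characterization of the Lagrange interpolating projection with
minimal Tchebycheff norm, \emph{J. Approx. Theory} \textbf{24} (1978), 273--288.

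\bibitem{Kilgore1985}
T.~A. Kilgore, A note on functions with interlacing roots,
\emph{J. Approx. Theory} \textbf{43} (1985), 25--28.

\bibitem{K-AMH}
T.~A. Kilgore, Optimal interpolation with exponentially weighted polynomials on an
unbounded interval, \emph{Acta Math. Hungar.} \textbf{57} (1991), 85--90.

\bibitem{KC}
T.~A. Kilgore and E.~W. Cheney, A theorem on interpolation in Haar subspaces,
\emph{Aequationes Math.} \textbf{14} (1976), 391--400.

\bibitem{NRS}
B.~Nagy, Sz.~Gy. R\'ev\'esz and P.~Szokol, Conjectures of Bernstein and Erd\H os for
weighted Lagrange interpolation with Hermite weight, arXiv:2611.00809 (2026).

\bibitem{RS}
Sz.~Gy. R\'ev\'esz and P.~Szokol, Conjectures of Bernstein and Erd\H os for weighted
Lagrange interpolation on the halfline with exponential weights,
arXiv:2606.31677 (2026).

\bibitem{Shi}
Y.~G. Shi, A minimax problem admitting the equioscillation characterization of
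Bernstein and Erd\H os, \emph{J. Approx. Theory} \textbf{92} (1998), 463--471.

\bibitem{Sz}
P.~Szokol, On some examples and counterexamples about weighted Lagrange interpolation
with Exponential and Hermite weights, arXiv:2508.18029 (2025).

\end{thebibliography}

\end{document}
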